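# Sharp asymptotics for the age of information of an energy harvesting source with erasures and noisy feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Yang found the minimum average age of an energy harvesting source on an erasure channel. They assumed an infinite battery, either no feedback or perfect feedback, and restricted classes of policies. We prove their conjecture that the restriction on policies is unnecessary, and we find the optimum for every memoryless noisy feedback channel. We then determine the second-order behaviour. A battery of size $B$ costs an extra $\Theta(B^{-2})$ in average age, and a known horizon $T$ costs an extra $\Theta(\log T)$ in cumulative age. We find the exact constant in both cases. For an unknown horizon the optimal extra cost has order $T^{1/3}$, whereas the policies of Feng and Yang pay at least order $\sqrt T$.

## 1. Introduction

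### 1.1 Model

Energy units arrive according to a rate-one Poisson process $A$. The battery has capacity $B\in\{1,2,\dots,\infty\}$ and initially holds $E_0$ units, where $1\le E_0\le B$ is a fixed integer. A unit arriving at a full battery is lost. A transmission takes no time and uses one unit. Several transmissions may occur at one instant, and an arrival at that instant is processed first.

The $n$th transmission succeeds if $Z_n=1$ and is erased if $Z_n=0$. Immediately afterwards the sensor observes a feedback symbol $Y_n$, from an arbitrary alphabet. The pairs $(Z_n,Y_n)$ are i.i.d. and independent of $A$, with $\mathbb P(Z_n=1)=p\in(0,1]$. The age $\Delta(t)$ starts at $0$, grows at unit rate, and is reset to $0$ by each success.

A *policy* is any sequence of transmission times $0\le t_1\le t_2\le\dots\le\infty$ such that the battery is nonempty at each transmission and $t_n$ is a stopping time for the filtration $\sigma(U,Y_1,\dots,Y_{n-1},A(s):s\le t)$. Here $U$ is an independent random seed. Put

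$$\Delta_B^*=\inf_{\text{policies}}\ \limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\Delta(t)\,dt .$$

### 1.2 Previous results

**Infinite battery.** Feng and Yang [1, Theorems 2 and 6] studied two policies.

- BU uses no feedback and transmits at times $1,2,\dots$ whenever it has energy. Its average age is $(2-p)/(2p)$.
- BUR uses perfect feedback. At times $1/p,2/p,\dots$ it transmits until it succeeds or runs out of energy. Its average age is $1/(2p)$.

They proved matching lower bounds for "bounded" and "uniformly bounded" policies respectively. They conjectured optimality among all online policies, and posed the finite-battery case as a further problem.

**Finite battery.** For $p=1$, Wu, Yang and Wu [2] proved
$$\Delta_B^*-\tfrac12=O\big((\log B)^2/B^2\big).$$
The same rate appears for a utility objective in [8]. Also for $p=1$, optimal policies have a threshold structure [3, 4]. With erasures, Arafa, Yang, Ulukus and Poor [5] treated $B=1$.

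**Imperfect feedback.** For slotted models with average rate constraints, policies with performance guarantees are given in [6, 7].

I know of no earlier result that determines the order of $\Delta_B^*-\Delta_\infty^*$, or of the finite-horizon loss, even for $p=1$.

### 1.3 New results

Let $W_n=\mathbb P(Z_n=1\mid Y_n)$, and drop the index for a generic copy. Then $\mathbb EW=p$. Define

$$\sigma^2=\frac{\mathbb EW^2}{p^2}\in\Big[1,\frac1p\Big],\qquad \alpha=\frac1p-\frac{\sigma^2}2=\frac1{2p}+\frac{\mathbb E(Z-W)^2}{2p^2}.$$

The *regret* of a policy is $\operatorname{Reg}(T)=\mathbb E\int_0^T\Delta(t)\,dt-\alpha T$.

**Theorem 1 (all policies, any feedback).** Every policy satisfies $\operatorname{Reg}(T)\ge-\alpha E_0-2\alpha^2$ for all $T$. Moreover $\Delta_\infty^*=\alpha$, and the infimum is attained. In particular, BU and BUR are optimal among all online policies in their respective settings.

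Thus the price of imperfect feedback is the minimum mean-square error of estimating $Z$ from $Y$, divided by $2p^2$.

**Theorem 2 (finite battery).** For every $\varepsilon>0$, as $B\to\infty$,
$$\Delta_B^*=\alpha+\frac{\pi^2\alpha\sigma^4}{B^2}+O_\varepsilon(B^{-3+\varepsilon}).$$

**Theorem 3 (known horizon).** For $B=\infty$ and $T\ge2$,
$$\inf_{\text{policies}}\operatorname{Reg}(T)=3\alpha\sigma^2\log T+O(1).$$

**Theorem 4 (unknown horizon).** Let $B=\infty$. There are constants $c,C>0$ such that:

1. Every policy has $\limsup_{T\to\infty}\operatorname{Reg}(T)/T^{1/3}\ge c$.
2. One policy has $\operatorname{Reg}(T)\le CT^{1/3}$ for all $T\ge1$.
3. BU and BUR, in their respective settings, have $\operatorname{Reg}(T)\ge(\alpha-o(1))\sqrt{T/(2\pi)}$.

All upper bounds come from explicit policies. In the two settings of [1] the constants are as follows.

| | No feedback ($W=p$) | Perfect feedback ($W=Z$) |
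|---|---|---|
| $\Delta_\infty^*$ | $(2-p)/(2p)$ | $1/(2p)$ |
| $\lim B^2(\Delta_B^*-\Delta_\infty^*)$ | $\pi^2(2-p)/(2p)$ | $\pi^2/(2p^3)$ |
| Coefficient of $\log T$ | $3(2-p)/(2p)$ | $3/(2p^2)$ |

**Method.** An exact identity writes the regret as a quadratic control cost plus wasted energy. Two lemmas then turn test functions into lower and upper bounds.

Using the conditional expected age as a state variable is an established idea; see [9, 7]. The test functions are suggested by Brownian drift control (compare [10]) and the logarithmic transformation [11]. They correspond to Brownian motion conditioned to stay in an interval [12] and to the three-dimensional Bessel bridge. We correct them by the standard device of perturbed Lyapunov functions. No diffusion approximation is assumed.

**Conventions.** Logarithms are natural. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $p$, $E_0$ and, in Section 5, an exponent $a$. They do not depend on an auxiliary parameter ($\Lambda,K,S,\eta$) until that parameter has been fixed.

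## 2. An exact identity

Fix $T$. Let $M$ be the number of transmissions in $[0,T]$, $L$ the number of units lost in $[0,T]$, and $b(t)$ the battery level. Conservation of energy gives

$$M+L+b(T)=E_0+A(T).\tag{1}$$

Let $m(t)=\mathbb E[\Delta(t)\mid U,A,Y_1,Y_2,\dots]$. Under this conditioning the times $t_n$ are fixed and the $Z_n$ are independent Bernoulli variables with means $W_n$. So $m$ grows at unit rate and is multiplied by $1-W_n$ at transmission $n$. Let $m_n$ be its value just before transmission $n$, and put $x_n=pm_n$.

We will use the following fact.

**(I)** The time $t_n$, and the values of $m$ and $b$ just before transmission $n$, are functions of $(U,A,Y_1,\dots,Y_{n-1})$. Hence they are jointly independent of $W_n$.

**Lemma 1.** For every $B$ and every policy,

$$\frac{\operatorname{Reg}(T)}\alpha=\mathbb E\Big[\sum_{n\le M}(x_n-1)^2+L+b(T)-E_0+\frac{m(T)^2}{2\alpha}-2m(T)\Big].\tag{2}$$

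*Proof.* Following $m$ and $m^2/2$ along a sample path gives

$$T=\sum_{n\le M}W_nm_n+m(T),\qquad \int_0^Tm\,dt=\sum_{n\le M}\Big(W_n-\frac{W_n^2}2\Big)m_n^2+\frac{m(T)^2}2.$$

All terms are integrable, because $m\le T$ on $[0,T]$ and $M\le E_0+A(T)$. Since $\mathbb E(W-W^2/2)=p^2\alpha$, fact (I) gives

$$T=\mathbb E\sum_{n\le M}x_n+\mathbb E\,m(T),\qquad \mathbb E\int_0^T\Delta\,dt=\alpha\,\mathbb E\sum_{n\le M}x_n^2+\frac{\mathbb E\,m(T)^2}2 .$$

Substitute $x_n^2=(x_n-1)^2+2x_n-1$ and use (1). ∎

Since $m^2/(2\alpha)-2m\ge-2\alpha$, we obtain

$$\operatorname{Reg}(T)\ge\alpha\,\mathbb E\,b(T)-\alpha E_0-2\alpha^2.\tag{3}$$

This proves the lower bound in Theorem 1. Together with the average ages of BU and BUR quoted from [1], it proves the conjecture. Attainment for general feedback follows from Theorem 4(2).

## 3. Lower bounds from test functions

Fix $K\ge0$ and write $y(t)=b(t)+K$. For a function $f(t,y)$ define

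$$\mathcal Hf=f_t+\frac{\sigma^2}2f_{yy}-\frac14f_y^2 .$$

**Lemma 2.** There are constants $\rho_0,C_0>0$, depending only on $p$, with the following property. Suppose $f$ and $\rho$ are smooth for $0\le t\le T$ and real $y$ with $K\le y\le B+K$, and satisfy

$$0<\rho\le\rho_0,\qquad |f_y|\le\rho,\qquad |f_{yy}|,|\rho_y|,|\rho_t|\le\rho^2,\qquad |f_{yyy}|,|f_{ty}|,|f_{tyy}|\le\rho^3.\tag{4}$$

Then every policy satisfies

$$\frac{\operatorname{Reg}(T)}\alpha\ge f(0,E_0+K)+\mathbb E\big[b(T)-f(T,y(T))\big]+\mathbb E\int_0^T(\mathcal Hf-C_0\rho^3)(t,y(t))\,dt-E_0-C_0 .$$

*Proof.* We will choose $\Lambda\ge2$ first and then a small $\rho_0\le1/\Lambda$. Define

$$e=(m-2/p)^+,\qquad \chi(m)=\frac{m^2-e^2+(\sigma^2-1)m}2,\qquad k=f_y+\frac{f_y^2}4+\Lambda\rho^3,$$

$$F(t,m,y)=f-mk+\chi(m)f_{yy}+\frac{p^2e^2}4 .$$

The derivative $\chi'=m-e+(\sigma^2-1)/2$ is bounded, so $\chi(m)=O(m)$. The function $1/\rho$ is 1-Lipschitz in $y$, so $\rho$ changes by at most a factor of two over a unit interval. Using (4) and $\Lambda\rho\le1$, we get

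$$k_t=O(\rho^3),\qquad k(t,y\pm1)-k(t,y)=\pm f_{yy}+O(\rho^3).$$

The process $A$ remains Poisson when $U$ and all the $Y_n$ are added to its filtration at time zero, and $(m,b)$ is adapted to this enlarged filtration. Compensating the arrivals, and using (I) at the transmissions, we obtain

$$\mathbb E\Big[F(T,m(T),y(T))+L+\sum_{n\le M}(x_n-1)^2\Big]-f(0,E_0+K)=\mathbb E\int_0^T\mathcal R\,dt+\mathbb E\sum_{n\le M}\mathcal J_n.\tag{5}$$

Here

$$\mathcal R=F_t+F_m+\begin{cases}F(t,m,y+1)-F(t,m,y),&b<B,\\ 1,&b=B,\end{cases}$$

and $\mathcal J_n$ is the value, just before transmission $n$, of

$$\mathcal J=(x-1)^2+\mathbb E_WF(t,(1-W)m,y-1)-F(t,m,y),\qquad x=pm.$$

*Step 1: $\mathcal J\ge0$.* Expand in $y$ and drop the nonnegative term $p^2e^2/4$ of the new state. This gives

$$\mathcal J\ge(x-1)^2+(x-1)f_y+\frac{xf_y^2}4+\Lambda x\rho^3+\psi(m)f_{yy}-\frac{p^2e^2}4-C\rho^3(1+x),$$

where
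$$\psi(m)=\tfrac12+(1-p)m+\mathbb E\chi((1-W)m)-\chi(m).$$
The function $\psi$ is Lipschitz, and

$$\psi(1/p)=\frac12+\frac{1-p}p-\alpha-\frac{\sigma^2-1}2=0.$$

Hence $\psi(m)=O(|x-1|)$.

Put $v=x-1+f_y/2$. The first three terms in the bound for $\mathcal J$ sum to $v^2+(x-1)f_y^2/4$. Also $|x-1|\le|v|+\rho$ and $pe=(x-2)^+\le|v|$. Therefore

$$\mathcal J\ge\tfrac34v^2+\Lambda x\rho^3-C\rho^2|v|-C\rho^3\ge\tfrac12v^2+\Lambda x\rho^3-C_*\rho^3,$$

with $C_*\ge1$ independent of $\Lambda$. Take $\Lambda=2C_*$. If $x\ge1/2$, then $\mathcal J\ge0$. If $x<1/2$, then $|v|\ge1/4$, so $\mathcal J\ge0$ for small $\rho_0$.

*Step 2: $\mathcal R\ge\mathcal Hf-C\rho^3$.* We have

$$\begin{aligned}F_t&=f_t+O(\rho^3m),\\ F_m&=-k+\big(m-e+\tfrac{\sigma^2-1}2\big)f_{yy}+p^2e/2,\\ F(t,m,y+1)-F(t,m,y)&=f_y+(\tfrac12-m)f_{yy}+O(\rho^3(1+m))\qquad(b<B).\end{aligned}$$

It follows that

$$\mathcal R=\begin{cases}\mathcal Hf+(p^2/2-f_{yy})e+O(\rho^3(1+m)),&b<B,\\ \mathcal Hf+1+p^2e/2+O(\rho(1+m)),&b=B.\end{cases}$$

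Since $m\le2/p+e$, the claim holds for small $\rho_0$.

*Step 3: the terminal term.* We have $F(T,m,y)\le f(T,y)+Cm+p^2m^2/4$. Also $1/(2\alpha)-p^2/4\ge p/4$. Hence

$$\frac{m^2}{2\alpha}-2m-F(T,m,y)\ge-f(T,y)-C .$$

Insert Steps 1 and 2 into (5), and combine the result with (2) and this inequality. ∎

## 4. Upper bounds: paced policies

A *paced policy* transmits first at $t_1=0$. Let $b_n$ be the battery level just after transmission $n$. Let $\mathcal F_n$ be the sensor's information at that moment, excluding $Y_n$, and write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$.

At step $n$ the policy picks an $\mathcal F_n$-measurable *control* $u_n\in[-1,1]$, observes $Y_n$, and waits for the time

$$d_n=(1+u_n)W_n/p.$$

It then transmits if it has energy. Otherwise an *outage* occurs, and it transmits at the next energy arrival.

During step $n$ the battery is capped at a level $B_n$. The caps are deterministic and nondecreasing, with $E_0\le B_n\le B$. Except in Section 7 we take $B_n=B$. A smaller cap is implemented by never using the excess units. We count those units in $L$ instead of $b(T)$, which does not change (2).

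Let $N_n$ be the number of arrivals during the wait $d_n$. Define

$$X_n=N_n-1,\qquad I_n=\mathbf 1\{b_n+N_n=0\},\qquad \ell_n=(b_n+N_n-B_n)^+.$$

Then $0\le b_n\le B_n-1$ and

$$b_{n+1}=b_n+X_n+I_n-\ell_n.\tag{6}$$

Given $\mathcal F_n$ and $W_n$, the variable $N_n$ is Poisson with mean $d_n\le2/p$. Therefore, for each fixed $j$,

$$\mathbb E_nX_n=u_n,\qquad \mathbb E_nX_n^2=\sigma^2(1+u_n)^2-u_n=\sigma^2+O(|u_n|),\qquad \mathbb E_n|X_n|^j=O_j(1).\tag{7}$$

Let $D_n=t_{n+1}-t_n-d_n$ be the outage delay. By memorylessness, $\mathbb E_nD_n=\mathbb E_nI_n$ and $\mathbb E_nD_n^2=2\mathbb E_nI_n$.

Since $\{n\le M\}\in\mathcal F_n$, conditional inequalities can be multiplied by $\mathbf 1\{n\le M\}$ and summed. The bounds $M\le E_0+A(T)$ and $b_n\le E_0+A(T+2/p)$ for $n\le M+1$ justify the telescoping sums below.

**Lemma 3.** There is a constant $C_1\ge1$ such that every paced policy satisfies

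$$\frac{\operatorname{Reg}(T)}\alpha\le\mathbb E\Big[\sum_{n\le M}(u_n^2+\ell_n+C_1I_n)+b_{M+1}\Big]+C_1 .$$

*Proof.* The dynamics of $m$ give $x_1=0$ and
$$x_{n+1}=(1-W_n)x_n+W_n(1+u_n)+pD_n.$$
Write $x_n-1=\xi_n+\zeta_n$, where $\xi_1=-1$, $\zeta_1=0$, and

$$\xi_{n+1}=(1-W_n)\xi_n+W_nu_n,\qquad \zeta_{n+1}=(1-W_n)\zeta_n+pD_n .$$

Then $|\xi_n|\le1$ and $0\le\zeta_n\le x_n$. In particular, $\zeta_n\le T$ for $n\le M$. Convexity and the inequality $(s+s')^2\le(1+p)s^2+(1+1/p)s'^2$ give

$$\begin{aligned}\mathbb E_n\xi_{n+1}^2&\le(1-p)\xi_n^2+pu_n^2,\\ \mathbb E_n\zeta_{n+1}&=(1-p)\zeta_n+p\,\mathbb E_nI_n,\\ \mathbb E_n\zeta_{n+1}^2&\le(1-p^2)\zeta_n^2+4\,\mathbb E_nI_n .\end{aligned}$$

Summing over $n\le M$ and rearranging yields

$$\mathbb E\sum_{n\le M+1}\xi_n^2\le\frac1p+\mathbb E\sum_{n\le M}u_n^2,\qquad \mathbb E\sum_{n\le M+1}(\zeta_n+\zeta_n^2)\le C\,\mathbb E\sum_{n\le M}I_n .$$

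Now apply (2), using the four bounds

$$(x_n-1)^2\le\xi_n^2+2\zeta_n+\zeta_n^2,\quad p\,m(T)\le2+\zeta_{M+1},\quad L\le\sum_{n\le M}\ell_n,\quad b(T)\le b_{M+1}+1.\qquad∎$$

## 5. Finite battery: proof of Theorem 2

Fix $a\in(0,1)$. We prove the theorem with error $O(B^{-2-a})$.

Let $K\ge3$ be a large integer, chosen below independently of $B$, and let $B\ge K+3$. Put

$$\omega=\frac\pi{B+2K},\qquad \phi(y)=\frac{\sin\omega y}\omega,\qquad u=\frac{\sigma^2\phi'}\phi,\qquad f_0=-2\sigma^2\log\phi,\qquad g=\phi^{-a}.$$

We have $\phi''=-\omega^2\phi$ and $\phi'^2+\omega^2\phi^2=1$. On $[K-1,B+K]$ we also have $(K-1)/2\le\phi\le1/\omega$ and

$$|f_0^{(j)}|\le C\phi^{-j},\qquad |g^{(j)}|\le C\phi^{-j-a}\qquad(j=1,2,3).\tag{8}$$

Both $f_0$ and $g$ are convex.

Let $\mathcal L=\frac{\sigma^2}2\partial_y^2+u\,\partial_y$. From $f_0'=-2u$ and $f_0''=2\sigma^2/\phi^2$ we get

$$\mathcal Hf_0=\mathcal Lf_0+u^2=\sigma^4\omega^2.\tag{9}$$

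With $\kappa=a(1-a)/4$, we also have

$$\mathcal Lg=\frac{\sigma^2a}2\phi^{-2-a}\big[(2-a)\omega^2\phi^2-(1-a)\big]\le-\kappa\phi^{-2-a}+C\omega^{2+a}.\tag{10}$$

Indeed, either the bracket is at most $-(1-a)/2$, or else $1/\phi\le C\omega$.

### Lower bound

Take $f=f_0-g$ and $\rho=C'/\phi$. By (8), condition (4) holds for a suitable constant $C'$ and all large $K$. By (9) and (10),

$$\begin{aligned}\mathcal Hf-C_0\rho^3&=\sigma^4\omega^2-\mathcal Lg-g'^2/4-C_0\rho^3\\ &\ge\sigma^4\omega^2-C\omega^{2+a}+\kappa\phi^{-2-a}-\phi^{-2-2a}-C\phi^{-3}.\end{aligned}$$

For large $K$ the last three terms have a nonnegative sum. Apply Lemma 2, divide by $T$, and let $T\to\infty$. This gives

$$\Delta_B^*\ge\alpha+\alpha\sigma^4\omega^2-C\omega^{2+a}.$$

Since $\omega^2=\pi^2/B^2+O(B^{-3})$, the lower bound follows.

### Upper bound

Put $y_n=b_n+K$ and use the paced policy with

$$u_n=u(y_n)=\sigma^2\omega\cot(\omega y_n).\tag{11}$$

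For large $K$ we have $|u_n|\le\sigma^2/\phi(y_n)\le1$.

Let $y^*=B+K-1$, the largest possible value of $y_n$. To the right of $y^*$, replace $f_0$ and $g$ by their second-order Taylor polynomials at $y^*$. The resulting functions are convex and $C^2$ on $[K-1,\infty)$.

*The free step $y_n\to y_n+X_n$.* If $z\in[K-1,y^*]$ lies between $y_n$ and $y_n+X_n$, then
$$\phi(y_n)\le\phi(z)+|X_n|\le\phi(z)(1+|X_n|).$$
By (7) and (8), the expected third-order Taylor remainders of $f_0$ and $g$ are therefore $O(\phi^{-3})$ and $O(\phi^{-3-a})$, where $\phi=\phi(y_n)$. The term $O(|u_n|)$ in (7) contributes errors of the same orders. For large $K$, (9) and (10) now give

$$\begin{aligned}\mathbb E_nf_0(y_n+X_n)-f_0(y_n)+u_n^2&\le\sigma^4\omega^2+C\phi^{-3},\\ \mathbb E_ng(y_n+X_n)-g(y_n)&\le-\tfrac\kappa2\phi^{-2-a}+C\omega^{2+a}.\end{aligned}$$

Fix such a $K$.

*The boundary corrections.* By (6), an outage moves the endpoint of the free step from $K-1$ to $K$. An overflow moves it from $y^*+\ell_n$ to $y^*$. Neither move increases $f_0$.

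Put $c_K=\frac a2(K+1)^{-1-a}$. Since $\omega(K+1)\le\pi/3$, we have $g'\le-c_K$ on $[K-1,K]$ and $g'\ge c_K$ on $[y^*,\infty)$. Hence

$$g(y_{n+1})\le g(y_n+X_n)-c_K(I_n+\ell_n).$$

*Conclusion.* Let $G=f_0+\eta g$. Choose $\eta$, independently of $B$, so large that $\eta c_K\ge C_1$ and that $\frac{\eta\kappa}2\phi^{-2-a}$ absorbs the error $C\phi^{-3}$. Then

$$\mathbb E_n\big[u_n^2+\ell_n+C_1I_n+G(y_{n+1})\big]-G(y_n)\le\frac{\pi^2\sigma^4}{B^2}+CB^{-2-a}.\tag{12}$$

Also $|G|\le C\log B$ on $[K,y^*]$. Sum (12) over $n\le M$, use $\mathbb EM\le T+E_0$, and apply Lemma 3. We obtain

$$\operatorname{Reg}(T)\le\Big(\frac{\pi^2\alpha\sigma^4}{B^2}+CB^{-2-a}\Big)(T+E_0)+CB .$$

Divide by $T$ and let $T\to\infty$. ∎

## 6. Known horizon: proof of Theorem 3

From now on $B=\infty$. If $f=h(t,y)-2\sigma^2\log y-y^{-1/2}$, direct differentiation gives

$$\mathcal Hf=\mathcal Hh+\frac{\sigma^2h_y}y-\frac{h_y}{4y^{3/2}}+\frac{\sigma^2}{8y^{5/2}}-\frac1{16y^3}.\tag{13}$$

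### Lower bound

For $y\ge K$, with $K$ large, put

$$\tau=T+1-t,\qquad w=\frac y{\tau+Ky}\le\frac1K,\qquad r=\frac\tau{\tau+Ky}=1-Kw,$$

and take

$$h=3\sigma^2\log\tau+\frac{y^2}{\tau+Ky}.$$

Then

$$h_t=-\frac{3\sigma^2}\tau+w^2,\qquad h_y=w(1+r)=\frac{y(r+r^2)}\tau,\qquad h_{yy}=\frac{2r^3}\tau\le\frac{2w}y .$$

Further differentiation gives

$$|h_{yyy}|\le6w/y^2,\qquad |h_{ty}|\le2w^2/y,\qquad |h_{tyy}|\le6w^2/y^2,\qquad |w_y|,|w_t|\le w/y .$$

So (4) holds for all large $K$ with $\rho=C'(1/y+w)$, where $C'$ does not depend on $K$ or $T$.

We have $1-(1+r)^2/4\ge(1-r)/2$ and $3-r-r^2-r^3\le6(1-r)$. Hence

$$\begin{aligned}\mathcal Hh+\frac{\sigma^2h_y}y&=w^2\Big(1-\frac{(1+r)^2}4\Big)-\frac{\sigma^2}\tau(3-r-r^2-r^3)\\ &\ge\frac{Kw^3}2-\frac{6\sigma^2Kw}\tau\ \ge\ \frac{Kw^3}4-CK\tau^{-3/2}.\end{aligned}$$

Young's inequality with exponents $5$ and $5/4$ gives

$$\frac{h_y}{4y^{3/2}}\le\frac{y^{-1/2}}{2\tau}\le\frac{y^{-5/2}}{16}+C\tau^{-5/4}.$$

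Substituting these bounds into (13),

$$\mathcal Hf-C_0\rho^3\ge\frac{Kw^3}4+\frac{y^{-5/2}}{16}-C(w^3+y^{-3})-CK\tau^{-5/4}.$$

Fix $K$ so large that the right side is at least $-CK\tau^{-5/4}$. The integral of this bound over $[0,T]$ is $O(1)$.

Finally, $f(T,y)\le y/K\le b+1$ and $f(0,E_0+K)\ge3\sigma^2\log T-C$. Lemma 2 gives $\operatorname{Reg}(T)\ge3\alpha\sigma^2\log T-C$.

### Upper bound

Let $K\ge\max(2,\sigma^2)$ and $S\ge2+4/p$ be constants chosen below. For $n\le M+1$ define

$$y_n=b_n+K,\qquad \tau_n=T+S-\sum_{i<n}d_i,\qquad \nu_n=y_n+\tau_n .$$

While $t_n\le T$, use the paced policy with

$$u_n=\frac{\sigma^2}{y_n}-\frac{y_n}{\nu_n}.$$

Afterwards take $u_n=0$. For $n\le M$ we have $\tau_n\ge S$, so $|u_n|\le1$.

Fix a step $n\le M$ and omit its index. The *free step* moves $(y,\nu)$ by $(X,X-d)$, which has mean $(u,-1)$ and bounded moments of every fixed order. Every point $(y',\nu')$ on this segment satisfies $y'\ge y/2$, $\nu'\ge\nu/2$ and $y'\le\nu'$. An outage adds a further $(1,1)$. Write $\mathcal D$ for the conditional expected change of a function during the free step.

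*The main function.* Let
$$f(y,\nu)=3\sigma^2\log\nu-2\sigma^2\log y+y^2/\nu.$$
Then

$$f_y=-2u,\qquad f_\nu=\frac{3\sigma^2}\nu-\frac{y^2}{\nu^2},\qquad f_{yy}=\frac{2\sigma^2}{y^2}+\frac2\nu,$$

and consequently

$$u^2+uf_y-f_\nu+\tfrac{\sigma^2}2f_{yy}=0 .$$

On $1\le y\le\nu$, the other second derivatives are $O(y/\nu^2)$, and all third derivatives are $O(y^{-3}+\nu^{-2})$. Also
$$|u|f_{yy}=O\big(y^{-3}+(y\nu)^{-1}+y\nu^{-2}\big),$$
and $(y\nu)^{-1}$ is the geometric mean of the other two terms. Taylor's formula and (7) therefore give

$$u^2+\mathcal Df\le C(y^{-3}+y\nu^{-2}).\tag{14}$$

*The corrector.* Taylor's formula also gives

$$\begin{aligned}\mathcal D(y^{-1/2})&=-\tfrac{\sigma^2}8y^{-5/2}+O(y^{-1/2}\nu^{-1}+y^{-7/2}),\\ \mathcal D(y^2\nu^{-3/2})&=-\tfrac12y^2\nu^{-5/2}+O(\nu^{-3/2}).\end{aligned}$$

By Young's inequality, we can fix $K$ so large that the first expression is at most $-\frac1{16}y^{-5/2}+C\nu^{-5/4}$. By concavity, $\mathcal D(-\nu^{-1/4})\le-\frac14\nu^{-5/4}$.

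Hence, for a large constant $C_2$, the function
$$g=y^{-1/2}+y^2\nu^{-3/2}-C_2\nu^{-1/4}$$
satisfies

$$\mathcal Dg\le-\tfrac1{16}\big(y^{-5/2}+y^2\nu^{-5/2}+\nu^{-5/4}\big)\le-\tfrac1{16}\big(y^{-3}+y\nu^{-2}\big).\tag{15}$$

The last inequality uses $2y\nu^{-2}\le y^2\nu^{-5/2}+\nu^{-3/2}$. Neither $K$ nor $C_2$ depends on $S$.

*Outages.* An outage moves $(K-1,\nu')$ to $(K,\nu'+1)$, where $\nu'\ge S/2$. This changes $g$ by at most

$$-\tfrac12K^{-3/2}+K^2\nu'^{-3/2}+C_2\nu'^{-1/4},$$

and changes $f$ by at most $(3\sigma^2+K^2)/\nu'$. Fix $S$ so large that these two bounds are at most $-\frac14K^{-3/2}$ and $1$, respectively.

*Conclusion.* Let $G=f+\eta g$ with $\eta$ a large constant. By (14), (15) and the outage bounds,

$$\mathbb E_n\big[u_n^2+(C_1+1)I_n+G(y_{n+1},\nu_{n+1})\big]\le G(y_n,\nu_n)\qquad(n\le M).\tag{16}$$

Initially, $G(y_1,\nu_1)\le3\sigma^2\log T+C$.

For $1\le y\le\nu$ we have $G\ge y^2/\nu-C\ge y-(\nu-y)-C$. Since $t_{M+1}>T$, we also have $\tau_{M+1}\le S+\sum_{n\le M}D_n$. Therefore

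$$\mathbb E\,G(y_{M+1},\nu_{M+1})\ge\mathbb E\,b_{M+1}-\mathbb E\sum_{n\le M}I_n-C .$$

Summing (16) now gives

$$\mathbb E\Big[\sum_{n\le M}(u_n^2+C_1I_n)+b_{M+1}\Big]\le3\sigma^2\log T+C .$$

There is no overflow, so Lemma 3 completes the proof. ∎

## 7. Unknown horizon: proof of Theorem 4

**Part 1.** In (13) take $h=2\theta y$, where $0<\theta\le1/K$, and put $\rho=C'(1/y+\theta)$. For a suitable $C'$ and a large fixed $K$, both independent of $\theta$, condition (4) holds and

$$\mathcal Hf-C_0\rho^3\ge-\theta^2+\frac{2\sigma^2\theta}y-\frac\theta{2y^{3/2}}+\frac{\sigma^2}{8y^{5/2}}-C(y^{-3}+\theta^3)\ge\frac\theta y-2\theta^2 .$$

Moreover $f(T,y)\le b+2$ and $f(0,E_0+K)\ge-C$.

Given a policy, let $R=1+\sup_{0\le t\le T}\operatorname{Reg}(t)$, so that $1\le R<\infty$. By (3), there is a constant $C_3\ge K$ with $\mathbb E\,y(t)\le C_3R$ for all $t\le T$. Choose $\theta=1/(4C_3R)$. Lemma 2 and Jensen's inequality give

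$$\frac R\alpha\ge T\Big(\frac\theta{C_3R}-2\theta^2\Big)-C=\frac T{8C_3^2R^2}-C .$$

Thus $R\ge cT^{1/3}$ for every $T$, which implies Part 1.

**Part 2.** Take $a=1/2$ and the corresponding $K$ from the upper bound in Section 5. For $8^j\le n<8^{j+1}$, use the cap
$$B_n=2^j\max(K+3,E_0)$$
and the control (11) for that capacity. This policy does not depend on $T$.

At step $n$, inequality (12) holds with the function $G$ belonging to $B_n$, and its right side is at most $Cn^{-2/3}$. Within block $j$ the $G$-terms telescope to a quantity of size $O(j+1)$. Also $b_{M+1}\le B_M\le CM^{1/3}$. Lemma 3 and Jensen's inequality give

$$\operatorname{Reg}(T)\le C\,\mathbb E\big[M^{1/3}+(1+\log M)^2\big]\le C(T+E_0)^{1/3}.$$

This proves Part 2. The policy has average age $\alpha$, which also completes the proof of Theorem 1.

**Part 3.** For BU, let $\Gamma=\lfloor T\rfloor$. For BUR, let $\Gamma$ be the index of the $\lfloor pT\rfloor$th success in the sequence $(Z_n)$. In both cases $M\le\Gamma$, the variable $\Gamma$ is independent of $A$, and $\mathbb E\Gamma\le T$. By (1), Jensen's inequality and the central limit theorem,

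$$\mathbb E\,b(T)\ge\mathbb E(A(T)-\Gamma)^+\ge\mathbb E(A(T)-T)^+=(1+o(1))\sqrt{T/(2\pi)} .$$

Now apply (3). ∎
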